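\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bolde}{\mathbf{e}}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Cay}{Cay}

\numberwithin{equation}{subsection}

\begin{document}
\title{On edge-unimodular polytopes, permutahedra, and triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a lattice polytope whose edge directions form a unimodular
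system is a Minkowski sum of integral generalized permutahedra, each in
its own lattice coordinates. We deduce that every such polytope has a
regular unimodular triangulation, and so does every Cayley sum of
polytopes with edges in one unimodular system. This strengthens the
normality theorem of Howard, and extends the theorem of Backman and Liu
from the root systems of type $A$ to all unimodular systems.
\end{abstract}

\maketitle

\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

We fix a lattice $\Lambda\simeq\ZZ^d$ and write $V:=\Lambda\otimes\RR$.
A \emph{lattice polytope} is the convex hull of a nonempty finite subset
of $\Lambda$.

\begin{dfn}
A \emph{unimodular system} is a finite set $U=-U$ of nonzero vectors of
$\Lambda$ such that
\[
\ZZ S=\Lambda\cap\RR S\qquad\text{for all }S\subseteq U.
\]
A \emph{$U$-polytope} is a lattice polytope each edge of which is
parallel to a vector in $U$. A polytope is \emph{edge-unimodular} if it
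is a $U$-polytope for some unimodular system $U$.
\end{dfn}

If an integer matrix has full row rank and all its maximal minors lie in
$\{0,\pm1\}$, then its nonzero columns and their negatives form a
unimodular system. Every regular matroid is represented by such a system.
The best known one is the set of \emph{roots} $\bolde_i-\bolde_j$ in
$\ZZ^n$. Its polytopes are the \emph{integral generalized permutahedra}
\cite{Postnikov}, which include all matroid base polytopes.

For a lattice polytope $P$, each of the following conditions implies the
next; see \cite{HPPS} for a survey.
\begin{enumerate}
\item $P$ has a regular unimodular triangulation.
\item $P$ is a union of unimodular simplices.
\item For all $k\geq 1$, each lattice point of $kP$ is a sum of $k$
  lattice points of $P$ in which the distinct summands are affinely
  independent (the \emph{integer Carath\'eodory property}).
\item For all $k\geq1$, each lattice point of $kP$ is a sum of $k$
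  lattice points of $P$ (the \emph{integer decomposition property}, IDP).
\end{enumerate}
The last condition implies none of the others \cite{BG,BGHMW}.

Howard \cite{HowardJA,HowardOWR} proved that edge-unimodular polytopes
are IDP. The underlying statement on lattice points in Minkowski sums is
also part of the theory of discrete convexity of Danilov and Koshevoy
\cite{DK}. Tellander and Helmer \cite{HT}, and then Walther
\cite{Walther}, used Howard's theorem to prove that semigroups attached
to certain Feynman diagrams are normal. In the massless case, Walther
recognizes the support polytope as a Cayley sum of two matroid polytopes.
The two pieces are well understood, and their properties pass to the sum
because all their edges lie in one unimodular system. This leads to the
question how far up the list above unimodularity of the edges reaches.

\begin{que}\label{que}
Does every edge-unimodular polytope have a regular unimodular
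triangulation?
\end{que}

For matroid base polytopes, the existence of a unimodular cover and of a
unimodular triangulation was conjectured by Haws \cite{Haws}. Gijswijt
and Regts \cite{GR} proved Condition (3) for polymatroid base polytopes,
and Backman and Liu \cite{BL} proved Condition (1) for all integral
generalized permutahedra. Unimodular zonotopes are another known case,
since they are tiled by unimodular cubes. For general edge-unimodular
polytopes we know of no earlier proof of any of the Conditions (1), (2),
(3).

The argument in \cite{BL} starts by cutting a generalized permutahedron
along the hyperplanes $x_i=c$, $c\in\ZZ$, and it relies on the pieces
being generalized permutahedra again. Other unimodular systems need not
have hyperplanes of this kind, see Example~\ref{exa-K33}. We
instead exhibit the polytope as a sum of
matroidal pieces, and let unimodularity reassemble them; this resembles
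the massless case of \cite{Walther}. Our main point
is that such pieces always exist. For every unimodular system $U$ we show
that
\begin{enumerate}
\item[(A)] each $U$-polytope is a Minkowski sum of $U$-polytopes that are
  lattice equivalent to integral generalized permutahedra
  (Theorem~\ref{thm-sum});
\item[(B)] each $U$-polytope, and each Cayley sum of $U$-polytopes, has a
  regular unimodular triangulation (Theorems~\ref{thm-triang}
  and~\ref{thm-cayley}).
\end{enumerate}
In particular, the answer to Question~\ref{que} is yes.

The next section collects what we need on unimodular systems, edge
lengths and triangulations. In Section~3 we study how the copies of the
root system $A_2$ sit inside a unimodular system. The arguments there are
elementary and do not use Seymour's decomposition of regular matroids.
Section~4 has the proofs of (A) and (B) and some consequences. In
Section~5 we discuss the sharpness of the results, and a list of symbols
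closes the paper.

\section*{Acknowledgements}
Describing polytopes by their edge lengths, as in Lemma~\ref{lem-weights},
is classical; see McMullen \cite{McMullen}. Relations among edge lengths
are used to find Minkowski summands in the work of Padrol, Pilaud and
Poullot \cite{PPP,PP}. Lemma~\ref{lem-project} rests on the coherent
subdivisions of Billera and Sturmfels \cite{BS}. That unimodular
triangulations pass to Cayley sums under a lattice condition on the faces
was observed by Backman and Liu \cite{BL}. The new ingredients are the
results of Section~3 and the decomposition in Theorem~\ref{thm-sum}.

\section{Notation and basic concepts}

From here on, $U$ is a unimodular system unless we say otherwise. We may
and do assume that $U$ spans $V$, since adding a basis of a complement of
$\ZZ U$ in $\Lambda$, together with its negative, preserves
unimodularity. For $X\subseteq V$, we write $\lin(X)$ for the span of all
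differences of points of $X$. Two lattice polytopes are \emph{lattice
equivalent} if some affine isomorphism between their affine hulls
identifies both the polytopes and the lattice points of the hulls. We set
$\NN=\{0,1,2,\ldots\}$.

\subsection{Unimodular systems}

The vectors of $U$ are primitive. A \emph{flat} of $U$ is the
intersection of $U$ with a linear subspace, and its \emph{rank} is the
dimension of its span.

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item If $u_1,\ldots,u_k\in U$ are linearly independent and
  $z=\sum c_iu_i$ is in $U$, then all $c_i$ are in $\{0,\pm1\}$.
\item For $u\in U$, the nonzero images of the vectors of $U$ form a
  unimodular system in the lattice $\Lambda/\ZZ u$.
\item A flat of rank two is of the form $\{\pm a,\pm b\}$ or
  $\{\pm a,\pm b,\pm(a+b)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the $c_i$ are integers. If $c_i\neq0$, then $u_i$ is an integer
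combination of $z$ and the other $u_j$, so $1/c_i$ is an integer too. For
(2), apply the defining property to the sets $S\cup\{u\}$. For (3), let
$a,b$ be independent vectors of the flat. By (1) the only other
candidates are, up to sign, $a+b$ and $a-b$. They cannot both be in $U$,
as they generate a subgroup of index two in $\ZZ a+\ZZ b$.
\end{proof}

\begin{dfn}
A \emph{clique} of rank $k\geq1$ is a subset of $U$ of the form
$\{p_i-p_j\mid i\neq j\}$, where $p_0,\ldots,p_k\in\Lambda$ are affinely
independent. Cliques of rank two are \emph{triangles}, and cliques of
rank three are \emph{tetrahedra}.
\end{dfn}

So the triangles are the flats of rank two with six elements. A clique of
rank $k$ is a copy of the root system $A_k$. It determines the set
$\{p_0,\ldots,p_k\}$ up to translation and a global sign, because the
automorphisms of $A_k$ are the coordinate permutations and their
negatives.

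\subsection{Edge lengths}

The hyperplanes $u^\perp$, $u\in U$, divide $V^*$ into relatively open
cones. Those of codimension $0$, $1$ and $2$ are the \emph{chambers},
\emph{walls} and \emph{ridges}.

Let $P$ be a $U$-polytope. The face of $P$ on which $\xi\in V^*$ is
maximal has all its edges parallel to vectors in $U\cap\xi^\perp$. Hence
all functionals in a chamber $C$ are maximal at one and the same vertex
$v(C)$. If a wall $F\subseteq u^\perp$ separates a chamber $C$ on which
$u$ is negative from a chamber $C'$, then
\begin{equation}\label{eqn-length}
v(C')-v(C)=\ell_P(F)\cdot u\qquad\text{with }\ell_P(F)\in\NN.
\end{equation}
We call $\ell_P$ the \emph{length function} of $P$. It determines $P$ up
to a lattice translation, and $\ell_{P+P'}=\ell_P+\ell_{P'}$.

Now let $\ell$ be any function on the walls, and let $G$ be a ridge. Then
$U_G:=U\cap G^\perp$ is a flat of rank two. Orient the plane $V^*/\RR G$,
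and walk once around $G$ in the positive sense. For each $u\in U_G$, this
walk crosses one wall $F_u^+$ at which $u$ turns positive, and one wall
$F_u^-$ at which $u$ turns negative. The \emph{jump}
\[
j_G(\ell,u):=\bigl(\ell(F_u^+)-\ell(F_u^-)\bigr)\cdot u
\]
does not change if $u$ is replaced by $-u$. We say that $\ell$ is
\emph{closed} if
\begin{equation}\label{eqn-closed}
\sum_{u\in U_G/\pm}j_G(\ell,u)=0\qquad\text{for every ridge }G.
\end{equation}

\begin{lem}\label{lem-weights}
The length functions of $U$-polytopes are exactly the closed functions
with values in $\NN$.
\end{lem}
\begin{proof}
Summing \eqref{eqn-length} around a ridge shows that $\ell_P$ is closed.

Conversely, let $\ell$ be closed with values in $\NN$. Chambers, walls
and ridges correspond to the vertices, edges and $2$-faces of the
zonotope $\sum_{u\in U}[0,u]$, whose $2$-skeleton is simply connected. So
there are points $v(C)\in\Lambda$ that satisfy \eqref{eqn-length} with
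$\ell$ in place of $\ell_P$. The function on $V^*$ that agrees with
$v(C)$ on the closure of each chamber $C$ is then well defined and
continuous. Since $\ell\geq0$, it is convex on each line that meets only
chambers and walls, and hence convex by continuity. It is therefore the
support function of $P:=\conv\{v(C)\}_C$. The normal fan of $P$ is
refined by our hyperplane arrangement, so $P$ is a $U$-polytope, and
$\ell_P=\ell$.
\end{proof}

\begin{rmk}\label{rmk-jumps}
Let $\ell$ be closed. If $U_G$ is not a triangle, then
\eqref{eqn-closed} has two terms, in independent directions, and so both
jumps at $G$ vanish. If $U_G$ is a triangle, then each of the three jumps
at $G$ determines the other two.
\end{rmk}

\subsection{Triangulations}\label{subsec-triang}

A lattice simplex $T$ is \emph{unimodular} if the differences of its
vertices generate $\Lambda\cap\lin(T)$.

Let $(q_a)_{a\in A}$ be a finite family of points in $V$, repetitions
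allowed. A height function $f\colon A\to\RR$ induces a \emph{regular
subdivision}. Its cells are the subsets of $A$ on which one of the
functions $a\mapsto f(a)-\xi(q_a)$, $\xi\in V^*$, attains its minimum. We
use two standard facts, see \cite[Sec.~2.3]{DRS}. The subdivision induced
by $f$ restricts on each face to the subdivision induced by the
restriction of $f$. For small $\varepsilon>0$, the heights
$\omega+\varepsilon f$ induce the subdivision that arises from the one
for $\omega$ by subdividing each cell according to $f$.

We shall also need the following theorem.

\begin{thm}[Backman and Liu, \cite{BL}]\label{thm-BL}
Every integral generalized permutahedron has a regular unimodular
triangulation.\qed
\end{thm}

\section{Triangles in unimodular systems}

By Remark~\ref{rmk-jumps}, the length of the edges in a given direction
can change only at triangles. In this section we show that the triangles
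through one vector are independent of each other, and that triangles
which are tied together by tetrahedra lie in one root system of type $A$.

\subsection{Triangles through a common vector}

For $u\in U$, let $\calT(u)$ be the set of triangles that contain $u$.
Each $\tau\in\calT(u)$ can be written as
\[
\tau=\{\pm u,\pm a,\pm(a+u)\}.
\]
We call such a vector $a$ a \emph{side} of $\tau$ over $u$. There are two
sides, $a$ and $-a-u$, and they are opposite modulo $u$.

\begin{lem}\label{lem-independent}
Choose one side over $u$ for each triangle in $\calT(u)$. These vectors
are linearly independent modulo $\RR u$.
\end{lem}
\begin{proof}
Otherwise, let $a_1,\ldots,a_m$ be a minimal dependent subfamily modulo
$u$. Distinct triangles span distinct planes, so $m\geq3$. The vectors
$u,a_1,\ldots,a_{m-1}$ are independent. By Lemma~\ref{lem-basic}.(1) and
minimality, there is a relation $\pm a_1\pm\cdots\pm a_m=cu$ with
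$c\in\ZZ$. Passing to the other side of some triangles, we may assume
that
\[
a_1+\cdots+a_m=cu.
\]
Let $0\le k\le m$, and replace $a_i$ by $a_i+u\in U$ for all $i\le k$.
The right hand side becomes $(c+k)u$, and Lemma~\ref{lem-basic}.(1)
applies again to give $c+k\in\{0,\pm1\}$. This cannot hold for
$m+1\geq4$ different values of $k$.
\end{proof}

\begin{lem}\label{lem-two}
Let $\tau\neq\tau'$ be in $\calT(u)$. Then $\tau\cup\tau'$ is a flat, or
it is contained in a tetrahedron.
\end{lem}
\begin{proof}
Let $a,b$ be sides of $\tau,\tau'$ over $u$. Suppose that
$z\in U\minus(\tau\cup\tau')$ lies in the span of $u,a,b$. As $\tau$ and
$\tau'$ are flats, the coefficients of $a$ and $b$ in $z$ are nonzero,
and so they are $\pm1$. With a suitable choice of the two sides we have
$z=a-b+cu$. Then
\[
z=(a+u)-b+(c-1)u=a-(b+u)+(c+1)u,
\]
and Lemma~\ref{lem-basic}.(1) forces $c=0$. All differences of the four
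points $0,-u,a,b$ are now in $U$, and they form a tetrahedron that
contains $\tau$ and $\tau'$.
\end{proof}

\subsection{Clusters}

\begin{dfn}
Two triangles are \emph{linked} if some tetrahedron contains both. The
classes of the equivalence relation generated by linkage are the
\emph{clusters} of $U$. For a cluster $\calC$, we let $U_\calC$ be the
union of its triangles.
\end{dfn}

In order to put coordinates on a cluster, call two lattice points
\emph{adjacent} if their difference is in $U$. A \emph{frame} is an
affinely independent sequence $X=(p_0,\ldots,p_n)$ in $\Lambda$, with
$n\geq2$, in which $p_0,p_1,p_2$ are pairwise adjacent and every later
point is adjacent to at least three earlier ones. The adjacency graph of
a frame is connected. By unimodularity, the map
\begin{equation}\label{eqn-frame}
\Bigl\{x\in\ZZ^{n+1}\Bigm|\sum x_i=0\Bigr\}\longrightarrow
\Lambda\cap\lin(X),\qquad x\longmapsto\sum x_ip_i,
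\end{equation}
is therefore an isomorphism.

\begin{lem}\label{lem-frame}
If $X=(p_0,\ldots,p_n)$ is a frame, then each vector in $U\cap\lin(X)$ is
of the form $p_i-p_j$.
\end{lem}
\begin{proof}
We use induction on $n$, for all unimodular systems at once. The case
$n=2$ is Lemma~\ref{lem-basic}.(3).

Let $n\geq3$, and let $z\in U\cap\lin(X)$ correspond under
\eqref{eqn-frame} to $(y,m)\in\ZZ^n\times\ZZ$. After a change of sign we
have $m\geq0$. Choose a set $N$ of three indices $t<n$ for which $p_t$ is
adjacent to $p_n$. For $t\in N$, the images of $p_0,\ldots,p_{n-1}$
modulo $p_n-p_t$ form a frame for the unimodular system in
Lemma~\ref{lem-basic}.(2). In this frame, the image of $z$ has
coordinates $y+m\bolde_t$. By induction,
\begin{equation}\label{eqn-root}
y+m\bolde_t\quad\text{is zero or a root, for each }t\in N.
\end{equation}
If $m=0$ we are done, so let $m\geq1$.

Suppose first that $y$ has a positive entry. The positive entries of a
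root add up to $1$, so \eqref{eqn-root} implies $y_t\le-m$ for each
$t\in N$. But then $y+m\bolde_t$ is negative in the two other positions
from $N$, contrary to \eqref{eqn-root}.

Hence $y\le0$, and the entries of $y$ add up to $-m$. For $t\in N$, the
entries of $y+m\bolde_t$ away from position $t$ add up to $-m-y_t$, and
by \eqref{eqn-root} this is at least $-1$. Summing over $N$ gives
\[
3\geq 3m+\sum_{t\in N}y_t\geq2m.
\]
So $m=1$ and $y=-\bolde_i$ for some $i$, which means $z=p_n-p_i$.
\end{proof}

\begin{prop}\label{prop-cluster}
For each cluster $\calC$ there is a frame $(p_0,\ldots,p_n)$ such that
$U_\calC\subseteq\{p_i-p_j\mid i\ne j\}$. Consequently, every
$U_\calC$-polytope is lattice equivalent to an integral generalized
permutahedron.
\end{prop}
\begin{proof}
Fix $\tau_0\in\calC$. There are frames $X$ with $\tau_0\subseteq\lin(X)$,
for instance one of three points. Choose one with as many points as
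possible.

Let $\tau\subseteq\lin(X)$ be a triangle, and $\kappa\supseteq\tau$ a
tetrahedron. We claim that $\kappa\subseteq\lin(X)$. Three roots with sum
zero are of the form $\bolde_i-\bolde_j$, $\bolde_j-\bolde_k$,
$\bolde_k-\bolde_i$. So, by Lemma~\ref{lem-frame}, $\tau$ consists of the
differences of three points $p_i,p_j,p_k$ of $X$. For the same reason,
$\tau$ consists of the differences of three of the four points that
define $\kappa$. After a translation of these four points, and possibly a
global change of sign, they are $p_i,p_j,p_k$ and one more point $q$. If
$\kappa\not\subseteq\lin(X)$, then $q$ is outside the affine hull of $X$,
and appending it produces a longer frame. This proves the claim.

It follows that $\lin(X)$ contains all triangles of $\calC$, and
Lemma~\ref{lem-frame} gives the first statement. For the second,
translate the polytope into $\lin(X)$ and apply the inverse of
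\eqref{eqn-frame}. The result is a lattice polytope with all edges
parallel to roots.
\end{proof}

\section{Main Theorems}

\subsection{The Minkowski decomposition}

Fix $u\in U$ and a side $a_\tau$ over $u$ for each $\tau\in\calT(u)$. On
a wall $F\subseteq u^\perp$, every $a_\tau$ has a constant nonzero sign.
We collect these signs in the \emph{sign vector}
\[
s(F)\in\{+,-\}^{\calT(u)}.
\]
By Lemma~\ref{lem-independent}, the $a_\tau$ are independent linear forms
on $u^\perp$. So every sign vector occurs.

\begin{lem}\label{lem-signs}
Let $\ell$ be closed. There is a function $\lambda_u$ on
$\{+,-\}^{\calT(u)}$ such that $\ell(F)=\lambda_u(s(F))$ for all walls
$F\subseteq u^\perp$.
\end{lem}
\begin{proof}
Join two walls with the same sign vector by a generic segment in
$u^\perp$, which meets only walls and ridges. No $a_\tau$ vanishes on the
segment. So for each ridge $G$ that it meets, $U_G$ contains $u$ and is
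not a triangle. By Remark~\ref{rmk-jumps}, the value of $\ell$ does not
change when the segment passes through $G$.
\end{proof}

\begin{lem}\label{lem-separate}
Let $\ell$ be closed, and let $\tau,\tau'\in\calT(u)$ lie in different
clusters. Fix signs for all other triangles in $\calT(u)$, and view
$\lambda_u$ as a function of the signs at $\tau$ and $\tau'$. Then
\[
\lambda_u(+,+)-\lambda_u(-,+)=\lambda_u(+,-)-\lambda_u(-,-).
\]
\end{lem}
\begin{proof}
Write $a:=a_\tau$ and $b:=a_{\tau'}$. By Lemma~\ref{lem-independent},
some $\xi\in\{u,a,b\}^\perp$ has the prescribed signs on the sides of the
other triangles. By Lemma~\ref{lem-two}, $\tau\cup\tau'$ is a flat, so a
generic such $\xi$ satisfies $U\cap\xi^\perp=\tau\cup\tau'$.

Choose $\eta\in\tau^\perp$ with $\eta(b)=1$. For small $\varepsilon>0$,
the points $\xi\pm\varepsilon\eta$ lie in ridges $G_\pm$ with
$U_{G_\pm}=\tau$. Both ridges span $\tau^\perp$, and we use the same
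orientation of $V^*/\tau^\perp$ for both. All walls next to $G_+$ or
$G_-$ have $\xi$ in their closure.

We first compare the jumps in direction $a$. A triangle inside
$\tau\cup\tau'$ has two independent vectors in common with $\tau$ or with
$\tau'$, and so equals one of them. Hence $\tau$ is the only triangle in
$\calT(a)$ on which $\xi$ vanishes. For a wall in $a^\perp$ with $\xi$ in
its closure, all entries of the sign vector other than the one at $\tau$
are thus dictated by $\xi$. By Lemma~\ref{lem-signs} applied to $a$, the
value of $\ell$ on such a wall depends only on the sign of $u$ on it. It
follows that
\[
j_{G_+}(\ell,a)=j_{G_-}(\ell,a).
\]

By Remark~\ref{rmk-jumps}, we also have
$j_{G_+}(\ell,u)=j_{G_-}(\ell,u)$. On the two walls in $u^\perp$ next to
$G_\pm$, the form $a$ has opposite signs, $b$ has the sign $\pm$, and the
other sides have the prescribed signs. So this equality of jumps is the
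equation in the lemma.
\end{proof}

\begin{thm}\label{thm-sum}
Let $P$ be a $U$-polytope. There are numbers $b_u\in\NN$, and for each
cluster $\calC$ a $U_\calC$-polytope $P_\calC$, such that, up to a
lattice translation,
\[
P=\sum_{u\in U/\pm}b_u\,[0,u]+\sum_\calC P_\calC .
\]
Every summand is lattice equivalent to an integral generalized
permutahedron.
\end{thm}
\begin{proof}
Choose one vector $u$ from each pair $\pm u$, and let $\lambda_u$ be the
function that Lemma~\ref{lem-signs} attaches to $\ell_P$. By
Lemma~\ref{lem-separate}, the change in $\lambda_u$ caused by reversing
the sign at one triangle does not depend on the signs at triangles from
other clusters. Starting at $(+,\ldots,+)$ and reversing signs one
cluster after the other, we obtain a decomposition
\begin{equation}\label{eqn-split}
\lambda_u(s)=b_u+\sum_\calC\lambda_u^\calC(s).
\end{equation}
Here $b_u$ is an integer, and $\lambda_u^\calC$ is an integer-valued
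function that depends only on the signs at $\calC\cap\calT(u)$. Moving
constants into $b_u$, we arrange that each $\lambda_u^\calC$ has minimum
zero. In particular, $\lambda_u^\calC=0$ if $u\notin U_\calC$.

The functions $\lambda_u^\calC$ depend on disjoint sets of coordinates,
so they all vanish at some common sign vector. This is the sign vector of
some wall $F$, and therefore $b_u=\ell_P(F)\geq0$.

For each cluster $\calC$, define a function on the walls with values in
$\NN$ by
\[
\ell^\calC(F):=\lambda_u^\calC(s(F))\qquad\text{for }F\subseteq u^\perp.
\]
We check that it is closed. Let $G$ be a ridge and $u\in U_G$. If $U_G$
is a triangle, then $s(F_u^+)$ and $s(F_u^-)$ differ exactly in the entry
at $U_G$. Otherwise they agree. So \eqref{eqn-split} gives
\[
j_G(\ell^\calC,u)=
\begin{cases}
j_G(\ell_P,u)&\text{if $U_G$ is a triangle in $\calC$},\\
0&\text{otherwise.}
\end{cases}
\]
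The case distinction does not involve $u$, and so $\ell^\calC$ inherits
\eqref{eqn-closed} from $\ell_P$.

By Lemma~\ref{lem-weights}, $\ell^\calC$ is the length function of a
$U$-polytope $P_\calC$. It vanishes on the walls in $u^\perp$ whenever
$u\notin U_\calC$, so $P_\calC$ is a $U_\calC$-polytope. The length
function of $[0,u]$ is $1$ on the walls in $u^\perp$ and $0$ on all
others. By \eqref{eqn-split}, the two sides of the asserted equation have
the same length function, and thus they differ by a lattice translation.
The last statement is clear for the segments, and for the $P_\calC$ it is
Proposition~\ref{prop-cluster}.
\end{proof}

\subsection{Regular unimodular triangulations}

A Minkowski sum is a projection of a product, and a Cayley sum is a
projection of a join. We treat both with the following lemma.

\begin{lem}\label{lem-project}
Let $\pi\colon\Lambda'\to\Lambda''$ be a homomorphism of lattices, and
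let $Q$ be a lattice polytope for $\Lambda'$ that has a regular
unimodular triangulation. Assume that
\begin{equation}\label{eqn-onto}
\pi\bigl(\Lambda'\cap\lin(E)\bigr)=\Lambda''\cap\lin(\pi(E))
\qquad\text{for every face $E$ of $Q$}.
\end{equation}
Then $\pi(Q)$ has a regular unimodular triangulation.
\end{lem}
\begin{proof}
Choose a linear form $\omega$ on $\Lambda'\otimes\RR$ that does not
vanish identically on any nonzero space of the form
$\lin(E)\cap\ker(\pi)$. Put $A:=Q\cap\Lambda'$, and give the point
$\pi(a)$, $a\in A$, the height $\omega(a)$.

The cells of the resulting subdivision are the sets $E\cap A$, where $E$
is the face of $Q$ on which $\omega-\xi\circ\pi$ is minimal, for some
linear form $\xi$. On $\lin(E)$ we then have $\omega=\xi\circ\pi$. So
$\omega$ vanishes on $\lin(E)\cap\ker(\pi)$, and this space must be zero.
In view of \eqref{eqn-onto}, $\pi$ is a lattice equivalence from $E$ to
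$\pi(E)$.

Let $f\colon A\to\RR$ induce a unimodular triangulation of $Q$. It
induces one on each face $E$, and thus on each cell $\pi(E)$. By
Subsection~\ref{subsec-triang}, the heights $\omega+\varepsilon f$ induce
a unimodular triangulation of $\pi(Q)$ for small $\varepsilon>0$.
\end{proof}

\begin{thm}\label{thm-triang}
Every edge-unimodular polytope has a regular unimodular triangulation.
\end{thm}
\begin{proof}
Let $P=P_1+\cdots+P_m$ be the decomposition of a $U$-polytope from
Theorem~\ref{thm-sum}, and set $Q:=P_1\times\cdots\times P_m$. A product
of integral generalized permutahedra is again one, so $Q$ has a regular
unimodular triangulation by Theorem~\ref{thm-BL}.

The sum map $\pi\colon\Lambda^m\to\Lambda$ sends $Q$ onto $P$. Let
$E=E_1\times\cdots\times E_m$ be a face of $Q$, and let $S$ be the set of
vectors in $U$ that are parallel to an edge of some $E_i$. Then
$\lin(\pi(E))=\RR S$, and each element of $S$ is the image of a lattice
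vector in $\lin(E)$. As $\Lambda\cap\RR S=\ZZ S$, Condition
\eqref{eqn-onto} holds, and Lemma~\ref{lem-project} applies.
\end{proof}

The \emph{Cayley sum} of polytopes $P_1,\ldots,P_m$ in $V$ is
\[
\Cay(P_1,\ldots,P_m):=\conv\bigcup_{i=1}^m\bigl(P_i\times\{\bolde_i\}\bigr)
\subseteq V\times\RR^m.
\]
It need not be edge-unimodular when the $P_i$ are $U$-polytopes, as there
is no condition on the edges that run from one $P_i$ to another.

\begin{thm}\label{thm-cayley}
The Cayley sum of finitely many $U$-polytopes has a regular unimodular
triangulation.
\end{thm}
\begin{proof}
Let $\iota_i\colon V\to V^m$ be the inclusion of the $i$-th factor, and
let $Q$ be the join $\Cay(\iota_1P_1,\ldots,\iota_mP_m)$. By
Theorem~\ref{thm-triang}, each $P_i$ carries heights that induce a
unimodular triangulation. Any choice of affine functions on the $P_i$
extends to an affine function on $Q$. So these heights together induce
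the triangulation of $Q$ by the joins of the simplices in the $P_i$, and
such joins are unimodular.

The map $\pi(v_1,\ldots,v_m,c):=(\sum v_i,c)$ sends $Q$ onto
$\Cay(P_1,\ldots,P_m)$. A face $E$ of $Q$ is the join of nonempty faces
$E_i$ of $P_i$, where $i$ runs through some set $I$. Pick a vertex $q_i$
of each $E_i$, and let $(v,c)$ be a lattice vector in $\lin(\pi(E))$.
Then $c$ is supported on $I$ and has entry sum zero, so
$\sum c_i(q_i,\bolde_i)$ is the image of a lattice vector in $\lin(E)$.
Subtracting it from $(v,c)$ leaves a vector $(v',0)$ with
$v'\in\Lambda\cap\sum_{i\in I}\lin(E_i)$. By unimodularity, $v'$ is an
integer combination of vectors in $U$ parallel to edges of the $E_i$.
This proves \eqref{eqn-onto}, and Lemma~\ref{lem-project} finishes the
proof.
\end{proof}

\subsection{Consequences}

\begin{cor}
Let $P$ be a $U$-polytope or a Cayley sum of $U$-polytopes. Then $P$ has
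a unimodular cover and the integer Carath\'eodory property. The toric
ideal of the configuration $\{(1,a)\mid a\text{ a lattice point of }P\}$
has a squarefree initial ideal over every field.
\end{cor}
\begin{proof}
The triangulation is a cover. A lattice point of $kP$ lies in $kT$ for
one of its simplices $T$, and is then a sum of $k$ vertices of $T$. The
last claim is \cite[Thm.~8.3 and Cor.~8.9]{Sturmfels}.
\end{proof}

Theorem~\ref{thm-sum} also describes the linear span of all length
functions. Padrol, Pilaud and Poullot \cite{PPP} did this when $U$
consists of the roots $\pm(\bolde_i-\bolde_j)$ for the edges $ij$ of a
graph. They proved that a basis is then given by the length functions of
the simplices $\conv\{\bolde_i\mid i\in K\}$, where $K$ runs through the
vertex sets of the complete subgraphs with at least two vertices.

\begin{cor}
For each clique $L$ of $U$, choose a lattice simplex $\Delta_L$ whose
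vertex differences form $L$. The length functions of the $\Delta_L$ are a
basis of the real vector space spanned by the length functions of all
$U$-polytopes.
\end{cor}
\begin{proof}
By Theorem~\ref{thm-sum}, Proposition~\ref{prop-cluster} and the result
just quoted, the space is spanned by the length functions of the
simplices $\Delta_L$ and of their negatives. Applied to a complete graph,
the quoted result expresses $\ell_{-\Delta_L}$ through the faces of
$\Delta_L$. By induction on the rank of $L$, the $\ell_{\Delta_L}$ alone
span.

Suppose $\sum c_L\ell_{\Delta_L}=0$, and let $M$ be a maximal clique with
$c_M\neq0$. By Lemma~\ref{lem-frame} (or trivially, in rank one), $M$ is
a flat, so there is $\xi\in V^*$ with $U\cap\xi^\perp=M$. The relation
persists if each $\Delta_L$ is replaced by the face on which $\xi$ is
maximal, since the length function of that face can be read off the walls
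that have $\xi$ in their closure. For $L=M$ the face is $\Delta_M$. For
every other $L$ with $c_L\neq0$, it is a proper face of $\Delta_M$ or the
negative of one, up to translation. So $\ell_{\Delta_M}$ is a combination
of the length functions of the proper faces of $\Delta_M$. This
contradicts the quoted result for complete graphs.
\end{proof}

\section{Unimodularity versus type $A$, and sharpness}

We begin with a system that is not contained in a root system of type
$A$.

\begin{exa}\label{exa-K33}
Let $a_1,a_2$ be a basis of $\ZZ^2$, put $a_3:=-a_1-a_2$, and let
\[
U:=\{\pm a_i\otimes a_j\mid 1\le i,j\le3\}\subseteq\ZZ^2\otimes\ZZ^2.
\]
This unimodular system represents the cographic matroid of $K_{3,3}$,
which is not graphic. So the zonotope $Z:=\sum_{u\in U}[0,u]$ is not
affinely equivalent to any generalized permutahedron.

The values of a nonzero linear form on the $a_i\otimes a_j$ make up a
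nonzero matrix with all row and column sums zero. Such a matrix has two
nonzero entries in different rows and different columns. The
corresponding vectors span a flat that is not a triangle, and hence are
the edge directions of a parallelogram face of $Z$. A level set of the
form that passes through the interior of this face creates an edge that
is not parallel to any vector in $U$. So there is no direction in which
all $U$-polytopes can be sliced into $U$-polytopes.

On the other hand, $U$ has six triangles, obtained by fixing $i$ or $j$,
and no tetrahedron. Each cluster is thus a single triangle, and
Theorem~\ref{thm-sum} says that every $U$-polytope is a Minkowski sum of
lattice segments and lattice polygons.
\end{exa}

Next, Theorem~\ref{thm-cayley} characterizes unimodular systems.

\begin{prop}
Let $U=-U$ be a finite set of primitive vectors of $\Lambda$ that is not
a unimodular system. Then some Cayley sum of segments $[0,u]$, $u\in U$,
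has no unimodular triangulation.
\end{prop}
\begin{proof}
There are linearly independent $u_1,\ldots,u_m\in U$ that do not generate
the group of lattice points in their span. The Cayley sum of the segments
$[0,u_i]$ is then a simplex that is not unimodular. Its only lattice
points are its vertices.
\end{proof}

\begin{rmk}
One cannot ask for the triangulation in Theorem~\ref{thm-triang} to be
flag as well. The base polytope of the Fano matroid has no regular
unimodular flag triangulation, as was shown independently in \cite{BCLLM}
and \cite{DFMR}. Our results do not decide whether the toric ideals of
edge-unimodular polytopes are generated by quadrics. For matroid base
polytopes, that is the weakest form of White's conjecture.
\end{rmk}

\section{List of symbols}

\begin{itemize}
\item $\Lambda\subseteq V$ the lattice and its real span.
\item $U$ a unimodular system in $\Lambda$.
\item $\lin(X)$ the span of the differences of points of $X$.
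\item $\ell_P$ the length function of the $U$-polytope $P$.
\item $U_G$ the flat of rank two orthogonal to the ridge $G$.
\item $j_G(\ell,u)$ the jump of $\ell$ at $G$ in direction $u$.
\item $\calT(u)$ the set of triangles that contain $u$.
\item $\calC$, $U_\calC$ a cluster and the union of its triangles.
\item $s(F)$ the sign vector of the wall $F$.
\item $\lambda_u$ the length in direction $u$ as a function of the sign
  vector.
\item $\Cay(P_1,\ldots,P_m)$ the Cayley sum.
\end{itemize}

\end{document}
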